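\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}

\title{Fibering hybrid hyperbolic manifolds in dimensions five and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

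\begin{document}

\begin{abstract}
Guo has constructed fibered hyperbolic $7$-manifolds in infinitely many commensurability classes. We give a shorter derivation of the full theorem from three of Guo's computer verifications, by cutting along a single family of disjoint hypersurfaces. We do not remove those verifications, so in dimension $7$ this is only a partial simplification. In dimension $5$ we replace them by an argument about graphs on six vertices. This proves, without a computer, that fibered hyperbolic $5$-manifolds occur in infinitely many commensurability classes.
\end{abstract}

\maketitle

\section{Introduction}

A manifold \emph{fibers} if it admits a smooth bundle map to $S^1$. For finite-volume hyperbolic manifolds the Euler characteristic rules this out in even dimensions, while in dimension $3$ it always happens in a finite cover \cite{Agol13,Wise21}. Italiano, Martelli and Migliorini found the first examples in dimension $5$ \cite{IMM23}. In dimension $7$, epimorphisms to $\Z$ with finitely presented kernel came first \cite{IMM24,Fisher23}, and Guo \cite{Guo26} recently proved the following theorem. It is stated there for $m=0$ and odd $m$, and the even case is noted in a remark.

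\begin{maintheorem}[Guo]\label{thm:A}
For each $m\ge0$ there is an orientable, finite-volume hyperbolic $7$-manifold $M_m$ such that:
\begin{enumerate}
\item $M_m$ is tessellated by $256$ copies of a right-angled polytope $S_m$ with $56+153m$ facets, the union of $P^7$ and $m$ copies of a right-angled polytope $Q$. Its volume is $256(\vol P^7+m\vol Q)$, and it has $252+1458m$ cusps, all with section $T^6$.
\item $M_m$ fibers.
\item The fiber is the interior of a compact, connected, orientable, aspherical $6$-manifold bounded by $5$-tori.
\item $M_m$ and $M_{m'}$ are incommensurable for $m\ne m'$.
\end{enumerate}
\end{maintheorem}

Our aim was a simpler proof of Theorem~\ref{thm:A} independent of \cite{Guo26}, and \emph{we fall short of that aim}. Parts (2) and (3) still rest on Proposition~\ref{prop:input}, which we quote from \cite{Guo26}. It is computer-assisted, and it is the hardest step of that paper.

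What we simplify is the rest of the proof. Guo passes through five kinds of block, chooses four large parameters, and adds a second character coming from a Bass--Serre tree. We use two kinds of block and one large weight, and treat all $m$ at once. The machine checks of polytope incidences, color spans, cusp periods, surjectivity, and six auxiliary families of links are either done by hand or no longer needed.

In dimension $5$ we can do everything by hand. The next theorem uses no result of \cite{Guo26}, and it answers Question~6.2 of that paper.

\begin{maintheorem}\label{thm:B}
For each $m\ge0$ there is an orientable, finite-volume hyperbolic $5$-manifold that fibers and is tessellated by $64$ copies of a right-angled polytope, the union of $P^5$ and $m$ copies of a hyperplane section of $P^6$. These manifolds are pairwise incommensurable.
\end{maintheorem}

\subsection*{Outline of the proof}
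Section~\ref{sec:polytopes} builds the manifolds in both dimensions. The polytopes, the coloring and the incommensurability argument are Guo's, the last following \cite{GPS88,GL14}. Section~\ref{sec:heights} defines a height function by the method of states \cite{BB97,JNW21}. We define it on the copies of $P^n$ and $Q$, not on the copies of $S_m$, so that its links do not depend on $m$.

Section~\ref{sec:novikov} proves Theorem~\ref{thm:A}. We express Novikov acyclicity by a finite chain homotopy, in the manner of Bieri and Renz \cite{BR88}. Such a homotopy survives a small change of weights, which takes care of the cusps. The homotopies of the blocks add up to one for $M_m$ once the cutting hypersurfaces are heavy enough. Heavy weights and the duality step are ideas from \cite[Section~4]{Guo26}.

Section~\ref{sec:five} proves Theorem~\ref{thm:B}. There the tiles whose links are not collapsible come in adjacent pairs, and the union of each pair has a collapsible link. This is enough to build a fibration, much as in \cite{BM22,IMM23}.

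\section{The hybrid polytopes and their commensurability classes}\label{sec:polytopes}

Let $P^k\subset\Hy^k$ ($4\le k\le8$) be the finite-volume right-angled polytopes of \cite{PV05,ERT12}, in the hyperboloid model with coordinates $(x_1,\dots,x_k;t)$. We use the following standard facts, see also \cite{IMM24}. The outward unit normals are integral, are invariant under permuting the $x_i$, and include $(-1,0,\dots,0;0)$ and $(1,1,0,\dots,0;1)$. The facets are congruent, $P^k\cap\{x_1=0\}=P^{k-1}$, and the links of ideal vertices are cubes. The polytope $P^7$ has $56$ facets and $126$ ideal vertices. The polytope $P^6$ has $27$ of each, and its normals are the classes of the lines on a cubic surface. Finally, $\Z^{8,1}=\Z o\oplus E_8$ for $o=(1,\dots,1;3)$. The normals of $P^8$ are the vectors $o+\alpha$ with $\alpha\in E_8$ of norm $2$, and its ideal vertices are the vectors $2o+w$ with $w\in E_8$ of norm $4$.

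\subsection{The two pieces}
Let $n\in\{5,7\}$. Let $P$ be the mirror image of $P^n$ in $\{x_1=0\}$. Let $Q=P^{n+1}\cap\{x_1=x_2\}$, placed in $\Hy^n$ by $(x,x,x_3,\dots;t)\mapsto(\sqrt2x,x_3,\dots;t)$. Write $\sigma$ for the reflection exchanging $x_1$ and $x_2$.

A normal $e=(e_1,e_2,\dots)$ of $P^{n+1}$ satisfies $\langle e,\sigma e\rangle=1-(e_1-e_2)^2$. We have $|e_1-e_2|\le1$, except for the normals $o\pm(1,-1,0,\dots;0)$ of $P^8$, which impose no condition on $\{x_1=x_2\}$. If $e_1=e_2$, then $e$ gives the unit normal $(\sqrt2e_1,e_3,\dots)$ of $Q$, and we call its facet \emph{fixed}. If $|e_1-e_2|=1$, then $(e+\sigma e)/\sqrt2$ gives the unit normal $(e_1+e_2,\sqrt2e_3,\dots)$, and we call its facet a \emph{port}.

\begin{lemma}\label{lem:Q}
$Q$ is right-angled of finite volume. Its ports are pairwise disjoint copies of $P^{n-1}$. The link of each ideal vertex is a box bounded by one pair of ports and $n-2$ pairs of fixed facets. For $n=7$ there are $126$ fixed facets, $56$ ports and $756$ ideal vertices.
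\end{lemma}

\begin{proof}
The product of two distinct normals of $Q$ is a nonpositive integer, or $\sqrt2$ times one. For two ports it is an odd integer. Hence all these normals define facets, the dihedral angles are right, and ports are disjoint. A port is a ridge of $P^{n+1}$, and a hyperplane section of $P^{n+1}$ has finite volume.

The ideal vertices of $Q$ are those of $P^{n+1}$ fixed by $\sigma$. On the cubical link of such a vertex, $\sigma$ cannot exchange two opposite facets, since $\langle e,\sigma e\rangle\ne-1$. So it exchanges two axes, which gives the stated box. For $n=7$, let $r\in E_8$ be the root of $\sigma$. The three numbers count the roots orthogonal to $r$, the roots having product $1$ with $r$, and the vectors of norm $4$ in $r^\perp=E_7$.
\end{proof}

The port $E=Q\cap\{x_1=0\}$ is also a facet of $P$. We call it the only port of $P$. The facets of $P$ and of $Q$ that meet $E$ have the same normals, and we call corresponding ones \emph{matched}.

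Choose a facet $E'$ of $Q$ ultraparallel to $E$, as follows. For $n=5$, take the normal $(\sqrt2,0,0,0,0;1)$. For $n=7$, the port $E$ comes from a root $r/2+u$, and we take the port coming from $r/2-u$. The product of the two normals is $-\sqrt2$ and $-5$ respectively. Put $Q_0=P$ and $Q_1=Q$. For $k\ge1$, let $Q_{k+1}$ be the reflection of $Q_k$ in whichever copy of $E$ or $E'$ it does not share with $Q_{k-1}$. Set
\[
S_m=Q_0\cup\dots\cup Q_m .
\]
A facet that meets a shared facet is orthogonal to it and continues into the next piece. So $S_m$ is a right-angled polytope. For $n=7$, each new piece adds $182-2-27=153$ facets and $756-27=729$ ideal vertices.

\subsection{The manifolds}
All these normals lie in $\Z[\sqrt2]^{n+1}$. The \emph{color} $c_i\in V=\F_2^{n+1}$ of a facet $i$ is its normal modulo $\sqrt2$. Reflections in such normals preserve colors. With $\one=(1,\dots,1)$ we have
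\begin{equation}\label{eq:colors}
c_i\cdot c_i=c_i\cdot\one=1,\qquad c_i\cdot c_j=0\ \text{ for adjacent facets},\qquad c_i\cdot c_j=1\ \text{ for tangent facets}.
\end{equation}
Ports have color $\eps=(1,0,\dots,0)$, and fixed facets have colors in $U=\eps^\perp$. The two normals displayed at the start of the section, with their permutations, show that the facets meeting $E$ span $U$ and that the non-port facets of $P$ span $V$.

Let $W_m$ be the reflection group of $S_m$, and let $\rho\colon W_m\to V$ send each generating reflection to its color. Put $\Gamma_m=\ker\rho$ and $M_m=\Hy^n/\Gamma_m$.

\begin{proposition}\label{prop:manifold}
$M_m$ is an orientable manifold tessellated by $2^{n+1}$ copies of $S_m$. For $n=7$ it has $252+1458m$ cusps, all with section $T^6$. The $M_m$ are pairwise incommensurable.
\end{proposition}

\begin{proof}
The map $\rho$ is onto. By \eqref{eq:colors}, pairwise adjacent facets have independent colors, so $\Gamma_m$ is torsion-free. It preserves orientation because $w\mapsto\rho(w)\cdot\one$ is the orientation character.

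Let $n=7$. At an ideal vertex of $S_m$, let $b_k$ and $b_k+\delta_k$ ($1\le k\le6$) be the colors of the six tangent pairs. The $b_k$ are orthonormal, and the $\delta_k$ span a totally isotropic subspace of the nondegenerate plane orthogonal to them. Pairing with the $b_k$ shows that an element of the stabilizer $D_\infty^6$ killed by $\rho$ is a translation.

The $\delta_k$ span at most a line, and we claim that one of them is nonzero. Take a pair of non-port facets of one piece. Their normals add up to a null vector $2o+w\notin2\Z^{8,1}$ that lies in $\{x_1=0\}$ or in $\{x_1=x_2\}$. In the first case the claim is clear. In the second, if $x_3,\dots,x_8,t$ were all even then $4$ would divide $2x_1^2$, and the vector would lie in $2\Z^{8,1}$. So the stabilizer has image of order $2^7$, and two cusps lie over each of the $126+729m$ ideal vertices.

For either $n$, the reflection groups of $P$ and $Q$ preserve the lattices $\Z^{n+1}$ and $\sqrt2\Z\oplus\Z^n$. The corresponding forms have an even number of variables and discriminants $-1$ and $-2$. They are therefore not similar over $\Q$, and the two groups are incommensurable arithmetic lattices \cite[2.6]{GPS88}. The copies of $P$ in $M_m$ form a submanifold with totally geodesic boundary, whose double covers the orbifold $P$. The same holds for $Q$.

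We now use \cite[Lemma~3.5]{GL14}. Suppose $X_1,X_2$ are finite-volume submanifolds, with totally geodesic boundary of finite volume, of incommensurable arithmetic manifolds of dimension at least $4$. The lemma says that finite covers of $X_1$ and $X_2$ embedded in one complete hyperbolic manifold have disjoint interiors. So in a common cover of $M_m$ and $M_{m'}$, the two preimages of the $P$-parts agree. Hence $\vol P/(\vol P+m\vol Q)$ is a commensurability invariant.
\end{proof}

\section{Height functions and blocks}\label{sec:heights}

\subsection{Tiles and heights}
A \emph{tile} is a polytope $wQ_k$ with $w\in W_m$ and $0\le k\le m$. A \emph{wall} is a hyperplane containing a facet of a tile. Each facet of a tile has a \emph{type}, which is a facet of $P$ or of $Q$.

Give $wP$ the \emph{label} $\rho(w)\in V$. For $k\ge1$, give $wQ_k$ the label $\rho(w)$ plus the colors of the $k-1$ facets crossed on the way from $Q_1$ to $Q_k$. Crossing a facet of type $i$ then adds $c_i$ to the label. The one exception is a step between a copy of $P$ and a copy of $Q$, which leaves the label unchanged.

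Assign to each facet $i$ of $P$ and of $Q$ a \emph{state} $s_i\in\F_2$ and a \emph{weight} $a_i\in\Z_{>0}$. We call the assignment \emph{compatible} if matched facets have equal states and weights, and the two copies of $E$ have equal weights and opposite states. A facet of a tile labelled $v$ is \emph{descending} if its type lies in
\[
D(v)=\{i: s_i+v\cdot c_i=1\}.
\]
By \eqref{eq:colors} and compatibility, crossing a facet reverses its status and preserves the status of the adjacent facets. So each wall acquires a coorientation and a weight. There is then an integer function $f$ on the tiles that drops by $a_i$ across each descending facet of type $i$. Since $\Gamma_m$ preserves labels, $f(\gamma T)=f(T)+\varphi(\gamma)$ for a homomorphism $\varphi\colon\Gamma_m\to\Z$.

Let $\Sigma$ be the cube complex dual to the tiles. It is an equivariant deformation retract of $\Hy^n$, on which $\Gamma_m$ acts freely and cocompactly. The function $f$ extends affinely over its cubes, and each cube has a unique top vertex. The descending link of a tile labelled $v$ is the flag complex $L_v$ on $D(v)$ defined by adjacency of facets. Its ascending link is $L_{v+\one}$.

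\subsection{Blocks}
From here to the end of Section~\ref{sec:novikov}, $n=7$. The walls of port type are pairwise disjoint, and they cut $\Hy^7$ into \emph{blocks}. A block made of copies of $P$ is a \emph{cap}. A block made of copies of $Q$ is a \emph{core}. It is \emph{even} or \emph{odd} according as its labels fill $U$ or $U+\eps$.

The stabilizer of a block $\cB$ in $W_m$ is generated by the reflections in the non-port facets of one of its tiles. Let $\Gamma_\cB$ be its intersection with $\Gamma_m$. Two blocks of the same kind are related by an isometry that preserves types and labels.

Let $C(\cB)$ be spanned by the cubes of $\Sigma$ whose top vertex lies in $\cB$. Its differential $\partial'$ is the cellular boundary with the lower face in the port direction, if there is one, omitted. This is a finite free complex over $\Z\Gamma_\cB$. Cutting the cubes along the port walls identifies it with a chain complex of $\cB$ relative to its descending boundary walls.

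The \emph{height} of a cube is the value of $f$ at its top vertex. For $C=C(\cB)$ or $C=C_*(\Sigma)$, let $\widehat C$ consist of the formal sums having only finitely many cubes above any given height. Then $\widehat C=R_\varphi\otimes C$, where $R_\varphi$ is the Novikov ring of the acting group. Its elements are the formal sums of group elements with finitely many terms above each value of $\varphi$. We call $\cB$ \emph{acyclic} if $\widehat C(\cB)$ is acyclic. This does not depend on the weights of the ports.

The next statement is the only result that we take from \cite{Guo26} without proof.

\begin{proposition}[{\cite[Lemma~3.4, Proposition~3.5, Corollary~4.9, Theorem~4.12]{Guo26}}]\label{prop:input}
There are compatible states on $P$ and $Q$, and compatible weights on their non-port facets, such that:
\begin{enumerate}
\item every $L_v$ is simply connected, for $P$ and for $Q$;
\item the cap is acyclic;
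\item the even core is acyclic.
\end{enumerate}
\end{proposition}

\section{Novikov acyclicity and proof of Theorem~\ref{thm:A}}\label{sec:novikov}

\subsection{Finite homotopies}
A map of chains \emph{lowers heights} if it sends each cube to a combination of strictly lower cubes. Call a map $\Theta\colon C\to C$ of degree one a \emph{push} if it raises heights by a bounded amount and $1-\partial\Theta-\Theta\partial$ lowers heights.

\begin{lemma}\label{lem:push}
If $C$ has a push, then $\widehat C$ is acyclic. If $\widehat C$ is acyclic, then $C$ has an equivariant push.
\end{lemma}

\begin{proof}
A push extends to $\widehat C$. The powers of $1-\partial\Theta-\Theta\partial$ are summable there, so $\partial\Theta+\Theta\partial$ is a null-homotopic chain automorphism.

Conversely, a bounded acyclic complex of free $R_\varphi$-modules has a contraction $\widehat\Theta$. Define $\Theta(e)$ by keeping the finitely many terms of $\widehat\Theta(e)$ that are at least as high as the cube $e$. Then $\widehat\Theta-\Theta$ lowers heights. Since $\partial$ does not raise them, $1-\partial\Theta-\Theta\partial$ lowers heights too.
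\end{proof}

Fix the data of Proposition~\ref{prop:input}, and choose equivariant pushes for the cap and the even core. That these maps are pushes amounts to finitely many strict homogeneous linear inequalities in the weights. After scaling the weights and perturbing them compatibly, we may therefore assume that the non-port facets of each piece have \emph{distinct} weights.

Let $r_i,r_j$ be the reflections in two tangent non-port facets of a tile. Then $(r_ir_j)^2\in\Gamma_m$, and following the statuses across four walls by \eqref{eq:colors} gives
\begin{equation}\label{eq:period}
\varphi\bigl((r_ir_j)^2\bigr)=2(\pm a_i\pm a_j)\ne0 .
\end{equation}
Every ideal vertex of a tile has such a pair. So $\varphi$ is nonzero on every cusp group of $M_m$ and of the blocks.

\begin{lemma}[cf.\ {\cite[Proposition~4.13]{Guo26}}]\label{lem:dual}
The odd core is acyclic.
\end{lemma}

\begin{proof}
Let $\cB$ be an even core, and let $X$ be $\cB/\Gamma_\cB$ with its cusps truncated. Write $\partial X=\partial^-\cup\partial^+\cup\mathcal E$ for its descending, ascending and horospherical parts. Adding $\eps$ to the labels reverses the ports and nothing else. So we know that $H_*(X,\partial^-;R_\varphi)=0$, and we want $H_*(X,\partial^+;R_\varphi)=0$.

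Since $\one+\eps\in U$, some $\tau\in W_m$ stabilizing $\cB$ has $\rho(\tau)=\one+\eps$. It reverses the walls of fixed type and preserves the coorientations of the ports. Hence $H_*(X,\partial^-;R_{-\varphi})=0$.

By Lemma~\ref{lem:Q}, each component of $\mathcal E$ is $T^5\times[0,1]$. By \eqref{eq:period}, its abelian fundamental group contains an element $g$ with $\varphi(g)\ne0$. Then $1-g$ is a unit of $R_{-\varphi}$ that acts as zero on the homology of this component and of its ends. These homology groups therefore vanish, and $H_*(X,\partial^-\cup\mathcal E;R_{-\varphi})=0$.

By Poincar\'e--Lefschetz duality, the chain complexes of $(X,\partial^-\cup\mathcal E)$ and $(X,\partial^+)$ over $\Z\Gamma_\cB$ are dual up to homotopy. The involution $g\mapsto g^{-1}$ exchanges $R_{-\varphi}$ and $R_\varphi$, and the dual of a contractible complex is contractible.
\end{proof}

\subsection{Gluing}
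Choose a push for each of the three kinds of block, and let $b$ bound the amount by which they raise heights. It does not depend on the weights of the ports. Give every port the weight $b+1$.

\begin{theorem}\label{thm:glue}
For every $m$, $H_*(M_m;R_\varphi)=H_*(M_m;R_{-\varphi})=0$.
\end{theorem}

\begin{proof}
As graded groups, $C_*(\Sigma)=\bigoplus_\cB C(\cB)$. The differential is $\partial'+\delta$, where $\delta$ takes the lower face in the port direction and so lowers heights by $b+1$. Let $\Theta$ be the direct sum of copies of the three pushes. Each of the three terms in
\[
1-\partial\Theta-\Theta\partial=(1-\partial'\Theta-\Theta\partial')-\delta\Theta-\Theta\delta
\]
lowers heights, and Lemma~\ref{lem:push} gives the first vanishing. An element $\tau\in W_m$ with $\rho(\tau)=\one$ normalizes $\Gamma_m$ and reverses every wall. It carries $\varphi$ to $-\varphi$, which gives the second.
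\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We use four published results.
\begin{enumerate}
\item[(a)] Let a group act freely and cocompactly on a contractible affine cell complex, with a Morse function equivariant under an epimorphism to $\Z$. If all ascending and descending links are simply connected, the kernel is finitely presented \cite[Theorem~4.1]{BB97}.
\item[(b)] Let $Y$ be a finite connected complex, and let $\chi\colon\pi_1Y\to\Z$ be onto with finitely presented kernel. If $H_*(Y;R_{\pm\chi})=0$, the infinite cyclic cover is finitely dominated \cite{Ranicki95}, \cite[Theorem~4.9]{Schuetz06}.
\item[(c)] A torsion-free group acting properly, cocompactly and isometrically on a finite-dimensional $\mathrm{CAT}(0)$ space has $\Wh=0$ \cite{BL12}.
\item[(d)] Let $N$ be a compact connected smooth manifold with $\dim N\ge6$ and $\Wh(\pi_1N)=0$. Let $g\colon N\to S^1$ be surjective on $\pi_1$ and a smooth bundle on $\partial N$. If the infinite cyclic cover is finitely dominated, then $g$ is homotopic rel $\partial N$ to a smooth bundle \cite{Farrell71,Farrell72}.
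\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Parts (1) and (4) were proved in Section~\ref{sec:polytopes}. Rescale $\varphi$ to be onto, and let $\Mbar$ be $M_m$ with its cusps truncated. By \eqref{eq:period}, $\varphi$ is represented by a map $\Mbar\to S^1$ that is linear and nonconstant on each boundary torus. There it is a bundle whose fiber is a union of $5$-tori.

The kernel of $\varphi$ is finitely presented by (a) and Proposition~\ref{prop:input}(1). The cyclic cover is finitely dominated by (b) and Theorem~\ref{thm:glue}. We have $\Wh(\Gamma_m)=0$ by (c), applied to the Davis complex of $W_m$. So (d) makes $\Mbar$ a bundle, and with it the interior $M_m$. The fiber is connected because $\varphi$ is onto. It is orientable and aspherical because $\Mbar$ is.
\end{proof}

\section{Collapsible links and proof of Theorem~\ref{thm:B}}\label{sec:five}

Now let $n=5$. Any two facets of $P^6$ are adjacent or tangent. By \eqref{eq:colors}, crossing a non-port facet of a tile therefore reverses the status of that facet and of the non-port facets tangent to it. We collapse flag complexes by repeatedly deleting a vertex whose link is collapsible. A set of facets is \emph{balanced} if at every ideal vertex some tangent pair has exactly one member in the set.

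\subsection{The links in \texorpdfstring{$P$}{P}}
The facets of $P$ are indexed by the even subsets of $\Z/5$, with $E=\emptyset$. Two are adjacent if their symmetric difference has two elements, and tangent if it has four. For each $i$ there are two ideal vertices, lying on the subsets that contain $i$ and on those that do not. See \cite[Section~1]{IMM23}. Call the pairs $\{j,j+1\}$ \emph{sides} and the pairs $\{j,j+2\}$ \emph{diagonals}. Choose the state for which $D(0)$ consists of $\emptyset$ and the five sides.

\begin{lemma}\label{lem:P5}
For $P$, every $L_v$ is collapsible and every $D(v)$ is balanced.
\end{lemma}

\begin{proof}
Let $q_1(A)$ and $q_2(A)$ count, modulo $2$, the diagonals and the sides contained in $A$. These are quadratic forms on the space $\F_2^4$ of even subsets. Each has six zeros and is therefore nondegenerate. The indicator function of $D(0)$ is $1+q_1$, and crossing the facet $B$ adds the function $A\mapsto1+(q_1+q_2)(A+B)$. So the indicator of any $D(v)$ is $q_1$ or $q_2$ plus an affine function. Up to translations and the symmetry $j\mapsto2j$, it follows that $D(v)$ is $D(0)$ or its complement.

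The set $D(0)$ spans a cone with apex $\emptyset$. In its complement, the link of the diagonal $\{j,j+2\}$ is a cone with apex $\Z/5\setminus\{j+1\}$. Deleting the diagonals leaves a simplex. Finally, the pairs $(\emptyset,\Z/5\setminus\{i\})$ and $(\{i,i+1\},\Z/5\setminus\{i+1\})$ show that both sets are balanced.
\end{proof}

\subsection{The links in \texorpdfstring{$Q$}{Q}}
In Schl\"afli's notation for the $27$ lines, $\sigma$ exchanges the two halves of a double six. So the ports of $Q$ are the points of a six-element set $I=\{\infty\}\cup\Z/5$, and the fixed facets are the \emph{duads} $ij\subset I$. Two duads are adjacent if they share a point and tangent if they do not. The port $i$ is adjacent to the duads avoiding $i$. At an ideal vertex, the three pairs of fixed facets are the three ways of splitting some four-element subset. We number $I$ so that $E=\infty$ and the duads in $\Z/5$ are matched with the same subsets in $P$.

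A set $D(v)$ is thus a pair $(G,K)$, consisting of a graph $G$ on $I$ and a set $K$ of ports. Choose the state for which $D(0)=(G_\infty^+,J)$, where $J=\{0,1,2\}$ and $G^+_\infty$ is the wheel whose hub is $\infty$ and whose rim consists of the sides. This is compatible with the state on $P$.

Crossing a port replaces $K$ by its complement and keeps $G$. Crossing $kl$ keeps $K$ and toggles $kl$ and the duads disjoint from it. In other words, it complements $G$ and switches it at $\{k,l\}$, where switching at a set toggles the duads with one end in the set. The switchings at even sets are the identity and the fifteen switchings at duads. So, up to complements, every $G$ comes from $G_\infty^+$ by at most one crossing. There are three cases up to rotation of $\Z/5$:
\begin{itemize}
\item crossing the rim edge $23$ gives the pentagon $(1,2,\infty,3,4)$, with $0$ isolated;
\item crossing the spoke $\infty0$ gives a \emph{sun}, that is, a triangle (here $\infty14$) with a further triangle on each side;
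\item crossing the non-edge $14$ gives a sun with central triangle $014$.
\end{itemize}
The complement of a sun is a \emph{net}, a triangle with a pendant edge at each corner. Hence $G$ is a sun, a net, a wheel $G_x^+$ with hub $x$, or the complementary pentagon $G_x^-$ with $x$ isolated. There is one wheel for each $x\in I$.

Let $\omega(x,y)$ be the rim edge of $G_x^+$ opposite to $y$. By the list above, it is the only facet whose crossing turns $G_x^+$ into $G_y^-$. The rim of $G_0^+$ is $(\infty,1,3,2,4)$. Reading off from this and from $G^+_\infty$, we find that $\omega$ is symmetric and
\[
\omega(\infty,j)=\{j+2,j+3\},\qquad\omega(j,j+1)=\{j+2,j+4\},\qquad\omega(j,j+2)=\{j+1,\infty\}.
\]
So $\omega$ is a permutation of the duads, and it permutes the three \emph{light} duads $\infty0$, $23$, $14$ among themselves. Each light duad has exactly one end in $J$.

Call a tile \emph{upper} if its descending set is $(G_x^+,K)$ with $x\in K$, and \emph{lower} if it is $(G_y^-,K)$ with $y\notin K$. For an upper tile, let $xy$ be the light duad at $x$. Its neighbor across $\omega(x,y)$ is then a lower tile, and this pairs the upper tiles with the lower ones. A \emph{brick} is the union of such a pair, or any other single tile. Each brick is a right-angled polytope whose facets have a well-defined status. Its \emph{descending link} is the flag complex on its descending facets.

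\begin{proposition}\label{prop:bricks}
Every brick has a collapsible descending link and a balanced set of descending facets.
\end{proposition}

\begin{proof}
For copies of $P$ this is Lemma~\ref{lem:P5}. For a graph $G$, let $\Lambda(G)$ be the flag complex of its line graph. The link of an edge $xy$ in $\Lambda(G)$ is a cone in two situations: when $xy$ is the only edge at $x$ but not at $y$, and when $x$ has just one other edge $xz$ and $yz\in G$. Call $G$ \emph{reducible} if deleting such edges one at a time leaves a single edge. Then $\Lambda(G)$ is collapsible. Paths, fans, suns and nets are reducible, and so is a sun or a net with a vertex removed. The link of a port $j\in K$ in $L_v$ is $\Lambda(G-j)$, so $j$ can be deleted whenever $G-j$ is reducible.

If $G$ is a sun or a net, delete all the ports, leaving $\Lambda(G)$. If $G=G_y^-$ and $y\in K$, delete the other ports, leaving a cone. If $G=G_x^+$ and $x\notin K$, delete all the ports. The link of a rim edge is now a path, and deleting that edge leaves a fan.

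For a pair, rename the points so that the upper graph is $G^+_\infty$ and the common facet is $23$. Then $\infty\in K$ and $0\notin K$, and the lower graph is the pentagon $(1,2,\infty,3,4)$. The facets of the two tiles that are adjacent to $23$ merge. The unmerged descending facets of the lower tile are the duad $14$ and those of the ports $2,3$ that lie in $K$. Delete these ports, whose links are paths. The link of $14$ is then the path formed by $12$, the port $\infty$ and $34$, so delete $14$. What remains is the link of the upper tile with $23$ removed. The graph $G'=G_\infty^+\setminus\{23\}$ is a fan, and $G'-j$ is reducible for each $j\in K$. So this complex collapses too.

It remains to check balance. Given four points of $I$, record the parity of the number of edges of $G$ in each of their three splittings. For $G^+_\infty$ the three parities are not all equal, and a crossing changes them all by the same amount. So one is odd, and every tile is balanced. In a pair, a tangent pair witnessing this still does so, unless it consists of the common facet and a facet $\beta$. In that case the two copies of $\beta$ are tangent and have opposite statuses.
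\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Give weight $1$ to the light duads and to the facets of $P$ matched with them. Give the other facets distinct weights $3,9,27,\dots$, subject to compatibility. Light facets are pairwise tangent. So if two distinct tiles meet, their values of $f$ differ by at least $2$, unless they share a light facet.

Let the \emph{height} of a brick be the mean of $f$ over its tiles. We claim that crossing a descending facet of a brick leads to a strictly lower brick. If the facet has weight $a$, the drop is at least $a-1$, with equality only when passing from an upper tile to a lower one. So the claim could only fail at a light facet leading from some $G_x^+$ to some $G_y^-$. That facet is $\omega(x,y)$, so $xy$ is light and the two tiles form a single brick. This proves the claim.

Two consequences follow. First, distinct bricks that meet have different heights. Second, a brick $A$ meets the union of the lower bricks exactly in the union $A^-$ of its descending facets. Indeed, suppose that a point of $A$ lies on no descending facet of $A$. Then every tile containing it is reached from a tile of $A$ by ascending steps.

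\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:manifold} we need only show that $M_m$ fibers. We have $\varphi\ne0$, since every brick has a lower neighbor. Truncate the cusps to obtain $\Mbar$, and let $\widehat M$ be its infinite cyclic cover for $\ker\varphi$. The truncated bricks embed in $\widehat M$ by the first consequence. List them as $A_j$ ($j\in\Z$) in order of height, so that the deck generator shifts $j$ by a constant $p>0$.

Let $N_j=\bigcup_{i\le j}A_i$, and let $Z_j$ be its frontier. Near any point, $N_j$ is a union of orthants that is closed under descending. So $Z_j$ is a compact, properly embedded PL hypersurface. In $\widehat M\times\R$, put
\[
Y_j=\bigl(Z_{j-1}\times[j-1,j]\bigr)\cup\bigl(A_j\times\{j\}\bigr),\qquad Y=\bigcup_jY_j .
\]
Then $Y_j$ is a cobordism from $Z_{j-1}$ to $Z_j$, obtained from a product by attaching the ball $A_j$ along $A_j^-$.

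The set $A_j^-$ is a regular neighborhood of the descending link in the sphere $\partial A_j$. By Proposition~\ref{prop:bricks} it is a $4$-ball. By balance, it meets each horospherical face of $A_j$ in a $3$-ball. Attaching a ball along a ball in the boundary does not change a PL manifold \cite[Chapter~3]{RS72}. Thus $Y_j$ and its side boundary are both products, and by uniqueness of collars $Y_j$ is a product cobordism. Hence $Y/\Z$ is a PL bundle over the circle.

We now identify $Y/\Z$ with $\Mbar$. By a partition of unity, choose a smooth vector field $\xi$ on $\Mbar$ that is tangent to the boundary and crosses every wall in the ascending direction. Choose also a smooth $g\colon\widehat M\to\R$ that increases by $p$ under the deck generator. For small $\lambda>0$, the function $t-g$ increases at a rate bounded away from zero along the field $\partial_t-\lambda\xi$.

The set $Y$ is the frontier of $\Omega=\{(x,t):x\in N_{\lfloor t\rfloor}\}$, and it lies within bounded distance of the graph of $g$. The field points strictly into $\Omega$ along every face of $Y$. So each flow line crosses $Y$ once and the graph of $g$ once, transversely. This gives an equivariant, piecewise smooth, nondegenerate homeomorphism $Y\to\widehat M$.

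So $\Mbar$ is a PL bundle over the circle. In dimensions at most $5$, smoothings of PL manifolds exist and are unique up to isotopy \cite{HM74}. We may therefore make the fiber and the monodromy smooth, and the resulting mapping torus is diffeomorphic to $\Mbar$.
\end{proof}

\section{Further remarks and an open question}

For $n=5$, the polytope $S_{2m}$ is the polytope $L_m$ of \cite[Section~6]{Guo26}, so Theorem~\ref{thm:B} settles both halves of Question~6.2 there. In Section~\ref{sec:five} the non-collapsible links come in a few symmetric families and cancel across single facets. We have not found states with that property in dimension $7$.

\begin{question}
Can Proposition~\ref{prop:input} be proved by hand, for some choice of states and weights?
\end{question}

A positive answer would remove all computation from Theorem~\ref{thm:A}, since Section~\ref{sec:novikov} uses nothing else about these data.

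\section*{Use of computers}
No computation was run for this paper. Proposition~\ref{prop:input} depends on the computations reported in \cite{Guo26}, which we have not repeated. It is used only for parts (2) and (3) of Theorem~\ref{thm:A}.

\end{document}
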